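\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathtools,shuffle,enumitem,hyperref}
\usepackage[hmargin=1in,vmargin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\cst}{cst}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\cDes}{cDes}
\DeclareMathOperator{\cdes}{cdes}
\DeclareMathOperator{\cpk}{cpk}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\csgn}{csgn}
\DeclareMathOperator{\fold}{fold}
\DeclareMathOperator{\Mot}{Mot}
\DeclareMathOperator{\QSym}{QSym}
\DeclareMathOperator{\cQSym}{cQSym}

\newcommand{\shu}{\shuffle}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fC}{\mathfrak{C}}
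\newcommand{\Ac}{\mathcal{A}^{\cyc}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}
\pagestyle{plain}

\title[Cyclic shuffle algebras]{Cyclic shuffle algebras beyond linear independence and cyclic descents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A statistic on cyclic permutations is cyclic shuffle-compatible when its distribution over the cyclic shuffles of two disjoint permutations is determined by their lengths and its values on them. Liang, Sagan, and Zhuang gave two algebraic criteria for this property. The first is a sufficient condition that requires certain elements of a linear shuffle algebra to be linearly independent. The second is a characterization that applies to cyclic descent statistics. They asked whether the first criterion yields the lifting lemma of Domagalski et al., and whether every cyclic shuffle-compatible statistic is a cyclic descent statistic.

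We replace linear independence by a weaker condition. The resulting criterion contains both their first criterion and the lifting lemma, and for cyclic descent statistics it is necessary as well as sufficient. We answer both questions in the negative; for the second, the sign of a permutation gives a counterexample. We then show that an arbitrary cyclic shuffle-compatible statistic is asymptotically a cyclic descent statistic, and that the number of its values in length $n$ is at most the $(n-1)$st Motzkin number. As an application, Stanley's product formula for the major index has no nontrivial cyclic analogue.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A (\textit{linear}) \textit{permutation} of \textit{length} $|\pi|=n$ is a word $\pi=\pi_1\cdots\pi_n$ whose letters are distinct positive integers. We write $\fS_n$ for the set of permutations of $[n]\coloneqq\{1,\dots,n\}$. To \textit{standardize} $\pi$ is to replace it by the element of $\fS_n$ with the same relative order, and a \textit{permutation statistic} is a function on permutations that is unchanged by standardization. Examples are the descent set $\Des\pi\coloneqq\{\,i:\pi_i>\pi_{i+1}\,\}$, its size $\des\pi$, the sum $\maj\pi$ of its elements, and the sign $\sgn\pi$.

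If $\pi$ and $\sigma$ are \textit{disjoint}, meaning that they share no letter, then $\pi\shu\sigma$ denotes the set of their \textit{shuffles}, the words obtained by interleaving them. A statistic $\st$ is \textit{shuffle-compatible} if the multiset of its values on $\pi\shu\sigma$ is determined by $\st\pi$, $\st\sigma$, $|\pi|$, and $|\sigma|$. Let $\pi_{\st}$ be the class of all permutations with the same length and the same value of $\st$ as $\pi$. When $\st$ is shuffle-compatible, these classes form a basis of a graded $\Q$-algebra $\mathcal{A}_{\st}$, the \textit{shuffle algebra} of $\st$, with product $\pi_{\st}\sigma_{\st}=\sum_{\tau\in\pi\shu\sigma}\tau_{\st}$.

These notions are due to Gessel and Zhuang \cite{GZ}, and they grew out of Stanley's theory of $P$-partitions \cite{Sta72}, which shows that $\Des$, $\des$, and $\maj$ are shuffle-compatible. The shuffle algebra of $\Des$ is the algebra $\QSym$ of quasisymmetric functions \cite{Ges}. More precisely, $\QSym$ has a basis of fundamental quasisymmetric functions $F_{n,S}$ with $S\subseteq[n-1]$, and the elements $F_\pi\coloneqq F_{|\pi|,\Des\pi}$ satisfy $F_\pi F_\sigma=\sum_{\tau\in\pi\shu\sigma}F_\tau$.

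Gessel and Zhuang conjectured that every shuffle-compatible statistic is a \textit{descent statistic}, that is, a function of the descent set and the length. Kantarc{\i} O\u{g}uz \cite{KO} disproved this with a statistic that is constant in every length except $4$. Daugherty and Liang \cite{DL} recently showed that every shuffle algebra is a quotient of the Malvenuto--Reutenauer algebra, whose $n$th component has dimension $n!$.

\subsection{Cyclic permutations and their shuffle algebras}

The \textit{cyclic permutation} $[\pi]$ is the set of rotations of $\pi$, and $\fC_n$ denotes the set of cyclic permutations of $[n]$. A \textit{cyclic permutation statistic} is a function on cyclic permutations that is unchanged by standardization. Reading subscripts modulo $|\pi|$, put $\cDes\pi\coloneqq\{\,i:\pi_i>\pi_{i+1}\,\}$. Then $\cDes[\pi]$ is the multiset of the sets $\cDes\bar\pi$ for $\bar\pi\in[\pi]$, and $\cdes[\pi]$ is their common size. A \textit{cyclic peak} is a letter larger than both of its cyclic neighbors, and $\cpk[\pi]$ counts these letters. A \textit{cyclic descent statistic} is a function of $\cDes$ and the length.

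For disjoint $\pi$ and $\sigma$, the set $[\pi]\shu[\sigma]$ of \textit{cyclic shuffles} consists of the cyclic permutations of their combined letters that restrict to $[\pi]$ and to $[\sigma]$. If the lengths are $m,n\ge1$, then
\begin{equation}\label{e-count}
\bigl|[\pi]\shu[\sigma]\bigr|=\frac{(m+n-1)!}{(m-1)!\,(n-1)!}.
\end{equation}
When $\sigma$ is a single letter $a$ we write $[\pi]\shu a$; its elements are obtained by putting $a$ into one of the $|\pi|$ \textit{gaps} of $[\pi]$.

Two cyclic permutations are \textit{$\cst$-equivalent} if they have the same length and the same value of $\cst$. We write $[\pi]_{\cst}$ for the class of $[\pi]$, and $\Ac_{\cst}$ for the $\Q$-vector space with these classes as a basis. The statistic $\cst$ is \textit{cyclic shuffle-compatible} if
\[
[\pi]_{\cst}[\sigma]_{\cst}\coloneqq\sum_{[\tau]\in[\pi]\shu[\sigma]}[\tau]_{\cst}
\]
is well defined, in which case $\Ac_{\cst}$ is its \textit{cyclic shuffle algebra}. The empty permutation is the identity and imposes no condition. We will use the fact that $\cDes$ and $\cdes$ are cyclic shuffle-compatible \cite{AGRR,Detal}. The algebra $\Ac_{\cDes}$ is isomorphic to the subalgebra $\cQSym^-$ of $\QSym$ spanned by the functions $F^{\cyc}_{[\pi]}\coloneqq\sum_{\bar\pi\in[\pi]}F_{\bar\pi}$ of Adin, Gessel, Reiner, and Roichman \cite{AGRR}.

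Cyclic shuffle algebras were introduced by Liang, Sagan, and Zhuang, whose two main results are the following.

\begin{thm}[{\cite[Theorem 2.8]{LSZ}}]\label{t-LSZ1}
Let $\cst$ be a cyclic permutation statistic, let $\st$ be a shuffle-compatible statistic, and put $v_{[\pi]}=\sum_{\bar\pi\in[\pi]}\bar\pi_{\st}$. If $v_{[\pi]}$ depends only on $[\pi]_{\cst}$, and the elements attached to distinct classes are linearly independent, then $\cst$ is cyclic shuffle-compatible and $[\pi]_{\cst}\mapsto v_{[\pi]}$ embeds $\Ac_{\cst}$ in $\mathcal{A}_{\st}$.
\end{thm}

\begin{thm}[{\cite[Theorem 3.5]{LSZ}}]\label{t-LSZ2}
A cyclic descent statistic $\cst$ is cyclic shuffle-compatible if and only if $\Ac_{\cst}$ has an algebra structure for which $F^{\cyc}_{[\pi]}\mapsto[\pi]_{\cst}$ is a homomorphism from $\cQSym^-$. That structure is then the cyclic shuffle algebra.
\end{thm}

An earlier criterion is the lifting lemma of Domagalski, Liang, Minnich, Sagan, Schmidt, and Sietsema. For nonempty $\pi$, let $M^+[\pi]$ be the linear permutation obtained by rotating the largest letter to the front and deleting it. Define $M^-[\pi]$ in the same way with the smallest letter.

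\begin{lem}[Lifting lemma {\cite[Lemma 2.3]{Detal}}]\label{l-lift}
Let $\cst$ be a cyclic descent statistic and $\st$ a shuffle-compatible descent statistic. Suppose that, for $\pi$ and $\pi'$ of the same length,
\begin{enumerate}
\item[\normalfont(a)] $\st M^+[\pi]=\st M^+[\pi']$ implies $\cst[\pi]=\cst[\pi']$, and
\item[\normalfont(b)] $\cst[\pi]=\cst[\pi']$ implies that $\st$ has the same distribution on the rotations of $\pi$ as on those of $\pi'$.
\end{enumerate}
Then $\cst$ is cyclic shuffle-compatible.
\end{lem}

Liang, Sagan, and Zhuang asked whether this lemma can be derived from Theorem~\ref{t-LSZ1}, and whether every cyclic shuffle-compatible statistic is a cyclic descent statistic \cite[Questions 6.3 and 6.4]{LSZ}. These questions concern the linear independence hypothesis of Theorem~\ref{t-LSZ1} and the descent hypothesis of Theorem~\ref{t-LSZ2}, and our aim is to find out what happens without them.

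\subsection{Outline}

Section~\ref{s-criterion} proves our main criterion, Theorem~\ref{t-main}. It contains both Theorem~\ref{t-LSZ1} and the lifting lemma, and it applies to \textit{every} cyclic shuffle-compatible cyclic descent statistic. The improvement is strict. We exhibit a statistic covered by the lifting lemma to which Theorem~\ref{t-LSZ1} does not apply for any choice of $\st$ (Theorem~\ref{t-fold}). We also show that linear independence follows from the hypotheses of the lifting lemma whenever $\Ac_{\cst}$ has no nonzero nilpotents.

In Section~\ref{s-nondescent}, we answer the second question. The cyclic statistic induced by the sign is cyclic shuffle-compatible but is not a cyclic descent statistic (Theorem~\ref{t-sign}). Moreover, a cyclic shuffle-compatible statistic can fail to be determined by $\cDes$ in length $n$ exactly when $n\ge5$ (Theorem~\ref{t-everyn}).

Section~\ref{s-arbitrary} shows how much of Theorem~\ref{t-LSZ2} holds for arbitrary cyclic shuffle-compatible statistics. Every nonnegative character of $\Ac_{\cst}$ comes from $\cQSym^-$ (Corollary~\ref{c-characters}). The $n$th component of $\Ac_{\cst}$ has dimension at most the $(n-1)$st Motzkin number, hence at most $3^{n-1}$, and a similar bound holds for linear shuffle algebras (Theorem~\ref{t-dim}).

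In Section~\ref{s-cmaj}, we apply these results to the search for a cyclic major index. Section~\ref{s-open} lists what remains open, including the optimal form of the dimension bound.

\section{Constructing cyclic shuffle algebras without linear independence}\label{s-criterion}

We begin with a criterion that uses two linear images of a cyclic permutation: the sum of its rotations, as in Theorem~\ref{t-LSZ1}, and the word $M^+[\pi]$, as in the lifting lemma.

\subsection{Definitions}

Let $A$ be a nonzero graded $\Q$-algebra. A \textit{shuffle map} is a function $\phi$ from linear permutations to $A$ that is unchanged by standardization, sends permutations of length $n$ into degree $n$ and the empty permutation to $1$, and satisfies
\[
\phi(\pi)\phi(\sigma)=\sum_{\tau\in\pi\shu\sigma}\phi(\tau)
\]
for disjoint $\pi$ and $\sigma$. One example is $\pi\mapsto\pi_{\st}$ for a shuffle-compatible statistic $\st$. Another is $\pi\mapsto F_\pi+J$ for a proper graded ideal $J$ of $\QSym$. Given $\phi$, put
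\[
v_{[\pi]}\coloneqq\sum_{\bar\pi\in[\pi]}\phi(\bar\pi),\qquad
w^+_{[\pi]}\coloneqq\phi(M^+[\pi]),\qquad
w^-_{[\pi]}\coloneqq\phi(M^-[\pi]).
\]
We define $v_z$, $w^\pm_z$, and $z_{\cst}$ for $z$ in the vector space $\Q\fC_n$ by linearity. A set of cyclic shuffles is regarded as an element of this space by standardizing its members and adding them.

The two decompositions in the next lemma come from the proofs of Theorem~\ref{t-LSZ1} and Lemma~\ref{l-lift}, respectively.

\begin{lem}\label{l-product}
Let $\pi$ and $\sigma$ be disjoint and nonempty, and let $z=[\pi]\shu[\sigma]$. Then $v_z=v_{[\pi]}v_{[\sigma]}$. If the largest of their letters belongs to $\sigma$, then $w^+_z=v_{[\pi]}w^+_{[\sigma]}$. If the smallest belongs to $\sigma$, then $w^-_z=v_{[\pi]}w^-_{[\sigma]}$.
\end{lem}

\begin{proof}
The rotations of the members of $[\pi]\shu[\sigma]$ form the disjoint union of the sets $\bar\pi\shu\bar\sigma$ over $\bar\pi\in[\pi]$ and $\bar\sigma\in[\sigma]$. This gives the first formula. If the largest letter $m$ belongs to $\sigma$, then the rotations that begin with $m$ are the words $m\tau$ with $\tau\in\bar\pi\shu M^+[\sigma]$ for some $\bar\pi\in[\pi]$. This gives the second formula, and the third is proved in the same way.
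\end{proof}

\subsection{A criterion and its converse}

For a cyclic permutation statistic $\cst$ and a shuffle map $\phi$, consider the following conditions.
\begin{enumerate}[leftmargin=3.5em]
\item[(I)] $v_{[\pi]}=v_{[\sigma]}$ whenever $[\pi]$ and $[\sigma]$ are $\cst$-equivalent.
\item[(II$^+$)] For all $n\ge1$ and $z\in\Q\fC_n$, if $v_z=0$ and $w^+_z=0$, then $z_{\cst}=0$.
\item[(II$^-$)] For all $n\ge1$ and $z\in\Q\fC_n$, if $v_z=0$ and $w^-_z=0$, then $z_{\cst}=0$.
\end{enumerate}
Given (I), the linear independence hypothesis of Theorem~\ref{t-LSZ1} says that $v_z=0$ alone implies $z_{\cst}=0$.

\begin{thm}\label{t-main}
Let $\cst$ be a cyclic permutation statistic.
\begin{enumerate}
\item[\normalfont(a)] If some shuffle map satisfies \textup{(I)}, \textup{(II$^+$)}, and \textup{(II$^-$)}, then $\cst$ is cyclic shuffle-compatible.
\item[\normalfont(b)] A cyclic descent statistic $\cst$ is cyclic shuffle-compatible if and only if some shuffle map satisfies \textup{(I)} and \textup{(II$^+$)}. In that case one may take $\phi(\pi)=F_\pi+J$, where $J$ is the ideal of $\QSym$ generated by the differences $F^{\cyc}_{[\pi]}-F^{\cyc}_{[\pi']}$ for $\cst$-equivalent $[\pi]$ and $[\pi']$.
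\item[\normalfont(c)] For any shuffle map as in \textup{(a)} or \textup{(b)}, the linear map $\psi\colon[\pi]_{\cst}\mapsto v_{[\pi]}$ is an algebra homomorphism $\Ac_{\cst}\to A$. Its kernel is annihilated by every homogeneous element of positive degree.
\end{enumerate}
\end{thm}

\begin{proof}
We first prove (a) together with the ``if'' part of (b). Assume (I) and (II$^+$). For disjoint nonempty $\pi$ and $\sigma$, write
\[
D(\pi,\sigma)\coloneqq([\pi]\shu[\sigma])_{\cst}=D(\sigma,\pi).
\]
Suppose that $[\pi]$ and $[\pi']$ are $\cst$-equivalent, that $\sigma$ and $\sigma'$ have the same relative order, and that in each of the pairs $(\pi,\sigma)$ and $(\pi',\sigma')$ the largest letter lies in the second member. By Lemma~\ref{l-product} and (I), the element $z=[\pi]\shu[\sigma]-[\pi']\shu[\sigma']$ has $v_z=0$ and $w^+_z=0$. So (II$^+$) gives
\begin{equation}\label{e-step}
D(\pi,\sigma)=D(\pi',\sigma').
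\end{equation}

We claim that $D(\pi,\sigma)$ depends only on the relative orders of $\pi$ and $\sigma$. For a cyclic descent statistic, this follows from the cyclic shuffle-compatibility of $\cDes$. Otherwise we have (II$^-$). Fix the two relative orders and vary the letters. By \eqref{e-step}, $D$ takes one value on all choices in which $\sigma$ has the largest letter, and one value on all choices in which $\pi$ has it. If both lengths are $1$, these values clearly agree, so by symmetry assume that $|\sigma|\ge2$. The proof of \eqref{e-step}, with (II$^-$) in place of (II$^+$), shows that $D$ is constant on the choices in which $\sigma$ has the smallest letter. Among these are choices in which $\sigma$ has the largest letter and choices in which $\pi$ has it. The claim follows.

By the claim, we may always arrange for $\sigma$ to have the largest letter. Then \eqref{e-step} shows that $D(\pi,\sigma)$ is unchanged when $[\pi]$ is replaced by a $\cst$-equivalent cyclic permutation. The same holds for $[\sigma]$ by symmetry, so $\cst$ is cyclic shuffle-compatible.

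For the ``only if'' part of (b), let $\cst$ be a cyclic shuffle-compatible cyclic descent statistic, and let $\phi(\pi)=F_\pi+J$. Condition (I) holds by the definition of $J$. Define a linear map
\[
\theta\colon\QSym\to\Ac_{\cst},\qquad \theta(F_\rho)=[m\rho]_{\cst},
\]
where $m$ is a letter larger than all others under consideration. This is well defined because the length and descent set of $\rho$ determine $\cDes[m\rho]$. For nonempty $\pi$ disjoint from $\rho$, the decomposition in the proof of Lemma~\ref{l-product} gives
\[
\theta\bigl(F^{\cyc}_{[\pi]}F_\rho\bigr)
=\sum_{\bar\pi\in[\pi]}\ \sum_{\tau\in\bar\pi\shu\rho}[m\tau]_{\cst}
=([\pi]\shu[m\rho])_{\cst}
=[\pi]_{\cst}[m\rho]_{\cst}.
\]
The right side depends on $[\pi]$ only through its class. Hence $\theta$ vanishes on the elements $(F^{\cyc}_{[\pi]}-F^{\cyc}_{[\pi']})F_\rho$, which span $J$. The induced map on $\QSym/J$ sends $w^+_z$ to $z_{\cst}$, so (II$^+$) holds.

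For (c), the map $\psi$ is well defined by (I) and multiplicative by Lemma~\ref{l-product}. It preserves degrees and is injective in degree $0$. Let $z\in\Q\fC_n$ with $n\ge1$ and $v_z=0$, and let $\sigma$ be a nonempty permutation with all letters greater than $n$. Form $y=z\shu[\sigma]$ by linearity. Then $v_y=v_zv_{[\sigma]}=0$ and $w^+_y=v_zw^+_{[\sigma]}=0$. By (II$^+$), we get $z_{\cst}[\sigma]_{\cst}=y_{\cst}=0$.
\end{proof}

Theorem~\ref{t-LSZ1} is the case of parts (a) and (c) in which $\phi(\pi)=\pi_{\st}$ and $\psi$ is injective. The lifting lemma is a case of part (b) with the same $\phi$. Indeed, its hypothesis (b) is our condition (I). Its hypothesis (a) says that $\rho_{\st}\mapsto[m\rho]_{\cst}$ is a well-defined linear map, so that $w^+_z=0$ alone implies $z_{\cst}=0$. This derivation does not even need $\st$ to be a descent statistic.

By part (c), the kernel of $\psi$ has square zero. This gives the following.

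\begin{cor}\label{c-reduced}
Let $\cst$ be a cyclic shuffle-compatible cyclic descent statistic such that $\Ac_{\cst}$ has no nonzero nilpotent elements. Then $[\pi]_{\cst}\mapsto F^{\cyc}_{[\pi]}+J$ embeds $\Ac_{\cst}$ in $\QSym/J$. Moreover, any $\st$ that satisfies the hypotheses of the lifting lemma for $\cst$ also satisfies those of Theorem~\ref{t-LSZ1}.
\end{cor}

\subsection{The lifting lemma and linear independence}

We now show that the hypothesis on nilpotents cannot be dropped. A rotation of an odd number of letters is an even permutation, so for odd $n$ we may define
\[
\epsilon_n\coloneqq\sum_{[\pi]\in\fC_n}(\sgn\pi)\,[\pi]\in\Q\fC_n.
\]
The next lemma rests on a shuffle identity of the kind that underlies de Bruijn's Pfaffian formulas \cite{dB}.

\begin{lem}\label{l-pfaff}
Every shuffle map satisfies $v_{\epsilon_5}=(\phi(12)-\phi(21))\,v_{\epsilon_3}$.
\end{lem}

\begin{proof}
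Let $\alpha_n=\sum_{\pi\in\fS_n}(\sgn\pi)\phi(\pi)$, so that $v_{\epsilon_n}=\alpha_n$ for odd $n$. For $S=\{i,j\}\subseteq[5]$, let $e(S)=(-1)^{i+j-3}$. This is the sign of the permutation that lists $S$ and then its complement $S^c$, each in increasing order. The sum of the ten numbers $e(S)$ is $6-4=2$. Therefore
\[
2\alpha_2\alpha_3=\sum_S e(S)\sum_{\tau\in\fS_5}\sgn(\tau|_S)\sgn(\tau|_{S^c})\,\phi(\tau),
\]
where $\tau|_S$ is the subword of $\tau$ on the letters in $S$. The product $e(S)\sgn(\tau|_S)\sgn(\tau|_{S^c})$ is the sign of the concatenation of $\tau|_S$ and $\tau|_{S^c}$. This sign equals $e(P)\sgn\tau$, where $P$ is the set of positions that $S$ occupies in $\tau$. For fixed $\tau$, the set $P$ runs over all $2$-subsets of $[5]$ as $S$ does, so the right side is $2\alpha_5$.
\end{proof}

For $\pi$ of length $n$, define the cyclic descent statistic
\[
\fold[\pi]\coloneqq
\begin{cases}
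\min(\cdes[\pi],\,n-\cdes[\pi]),&\text{if }n\le5,\\
0,&\text{if }n\ge6.
\end{cases}
\]

\begin{thm}[Cyclic shuffle-compatibility of $\fold$]\label{t-fold}
The statistic $\fold$ satisfies the hypotheses of the lifting lemma for a suitable $\st$. It does not satisfy the hypotheses of Theorem~\ref{t-LSZ1} for any shuffle-compatible statistic $\st$.
\end{thm}

\begin{proof}
For $\pi$ of length $n$, let
\[
\st\pi=
\begin{cases}
\des\pi,&\text{if }n\le2,\\
\min(\des\pi,\,n-1-\des\pi),&\text{if }n\in\{3,4\},\\
0,&\text{if }n\ge5.
\end{cases}
\]
To see that $\st$ is shuffle-compatible, we need only consider pairs of nonempty permutations of total length at most $4$. We know that $\des$ is shuffle-compatible, and the only $\des$-classes of length at most $3$ that $\st$ merges are those of $123$ and $321$. The descent numbers on $123\shu4$ are $0,1,1,1$, and those on $321\shu4$ are $3,2,2,2$. Both lists give the values $0,1,1,1$ for $\st$, as required.

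For $n\ge2$ we have $\cdes[\pi]=\des M^+[\pi]+1$. So $\st M^+[\pi]$ determines $\cdes[\pi]$ for $n\le3$, and $\fold[\pi]=\st M^+[\pi]+1$ for $n\in\{4,5\}$. This proves hypothesis (a) of the lifting lemma. Hypothesis (b) is trivial unless $n\in\{3,4\}$. If $\cdes[\pi]=k$, then $k$ rotations of $\pi$ have $k-1$ descents and the other $n-k$ have $k$ descents. Replacing $k$ by $n-k$ transforms this distribution by $d\mapsto n-1-d$, which proves (b).

Now let $\phi$ be any shuffle map that satisfies (I) for $\fold$. Since $[123]$ and $[132]$ are $\fold$-equivalent, $v_{\epsilon_3}=0$. Hence $v_{\epsilon_5}=0$ by Lemma~\ref{l-pfaff}. The elements of $\fC_5$ on which $\fold$ equals $1$ are $[12345]$ and $[54321]$, and both are even. Their class therefore has coefficient $2$ in $(\epsilon_5)_{\fold}$, so linear independence fails.
\end{proof}

Thus the lifting lemma is not a special case of Theorem~\ref{t-LSZ1}, even if one is free to change the linear statistic. In this sense, the answer to \cite[Question 6.3]{LSZ} is no.

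\section{Statistics that are not cyclic descent statistics}\label{s-nondescent}

We turn to the descent hypothesis. Throughout, we use the fact that exchanging two letters $i$ and $i+1$ that are not cyclically adjacent does not change $\cDes$.

\subsection{The cyclic sign}

Define the \textit{cyclic sign} by $\csgn[\pi]\coloneqq\sgn\pi$ if $|\pi|$ is odd, and $\csgn[\pi]\coloneqq0$ if $|\pi|$ is even. A nonempty permutation of even length has equally many even and odd rotations. So $\csgn$ has the same classes as the multiset-valued statistic induced by $\sgn$ in the sense of \cite[Section 5]{LSZ}.

\begin{thm}[Cyclic shuffle-compatibility of $\csgn$]\label{t-sign}
\leavevmode
\begin{enumerate}
\item[\normalfont(a)] The cyclic sign is cyclic shuffle-compatible.
\item[\normalfont(b)] It is not determined by $\cDes$ in any odd length $n\ge5$.
\item[\normalfont(c)] Its cyclic shuffle algebra is isomorphic to $\Q[x,y_3,y_5,y_7,\dots]$ modulo the ideal generated by all products $xy_i$ and $y_iy_j$.
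\end{enumerate}
\end{thm}

\begin{proof}
Let $\pi$ and $\sigma$ be disjoint and nonempty. If $|\pi|+|\sigma|$ is even, then $\csgn$ vanishes on $[\pi]\shu[\sigma]$. Otherwise one of the two, say $\pi$, has even length. Let $\gamma$ be the relabeling that sends each $\pi_i$ to $\pi_{i+1}$, with subscripts modulo $|\pi|$, and fixes the letters of $\sigma$. It fixes both $[\pi]$ and $[\sigma]$, so it permutes $[\pi]\shu[\sigma]$. Being a cycle of even length, it reverses signs. Hence half of the cyclic shuffles are even and half are odd. In both cases the distribution depends only on the lengths, which proves (a).

For (b), exchange $n-2$ and $n-1$ in $[1,2,\dots,n-2,n,n-1]$. This preserves $\cDes$ and reverses the sign. For example, $[12354]$ is odd and $[12453]$ is even.

For (c), put $y_n=0$ if $n=1$ or $n$ is even, and send the class of a cyclic permutation $[\pi]$ of length $n\ge1$ to $(x^n+\csgn[\pi]\,y_n)/(n-1)!$. This is a linear bijection in each degree. It is multiplicative by \eqref{e-count} and the proof of (a).
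\end{proof}

So the answer to \cite[Question 6.4]{LSZ} is no, and the descent hypothesis in Theorem~\ref{t-LSZ2} is not redundant.

\subsection{Counterexamples in every length}

To reach even lengths we need another cancellation. The next lemma is a cyclic form of the orthogonality of iterated Lie brackets to shuffles \cite{Ree}; we give a direct proof.

\begin{lem}\label{l-onepeak}
If $\pi$ and $\sigma$ are disjoint and nonempty with $|\pi|+|\sigma|\ge3$, then
\[
\sum_{\substack{[\tau]\in[\pi]\shu[\sigma]\\ \cpk[\tau]=1}}(-1)^{\cdes[\tau]}=0.
\]
\end{lem}

\begin{proof}
A cyclic permutation with one cyclic peak rises from its smallest letter to its largest and then falls. It is specified by assigning each other letter to the rising side or the falling side, and $\cdes$ is one more than the number of letters on the falling side.

Consider the smallest and largest letters of $\pi$ and the smallest and largest letters of $\sigma$. At least three of these are distinct, so one of them, say $c$, is neither the smallest nor the largest letter overall. Suppose that $c$ belongs to $\pi$. Moving $c$ to the other side carries it only past letters smaller than $c$ (around the bottom), or equivalently only past letters larger than $c$ (around the top). One of these two routes meets no letter of $\pi$, so the restriction to the letters of $\pi$ is unchanged. The restriction to the letters of $\sigma$ is also unchanged. Moving $c$ is therefore a sign-reversing involution on the terms of the sum.
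\end{proof}

\begin{thm}\label{t-everyn}
There is a cyclic shuffle-compatible statistic that is not determined by $\cDes$ on $\fC_n$ if and only if $n\ge5$.
\end{thm}

\begin{proof}
For $n\le4$, the only distinct elements of $\fC_n$ with equal $\cDes$ are the pairs $[1324],[1423]$ and $[1243],[1342]$. A cyclic shuffle-compatible statistic has the same distribution on the three sets
\begin{align*}
[123]\shu4&=\{[1234],[1243],[1423]\},\\
[124]\shu3&=\{[1234],[1243],[1324]\},\\
[134]\shu2&=\{[1234],[1342],[1324]\},
\end{align*}
so it is constant on each of those pairs.

Now fix $n\ge5$. For $[\tau]$ of length $n$, let $[\tau]^\circ$ be obtained by changing the largest letter into a new smallest letter; we temporarily allow the letter $0$. This preserves $\cdes$. Define
\[
\cst[\tau]=
\begin{cases}
\cdes[\tau],&\text{if }|\tau|<n,\\
(-1)^{\cdes[\tau]},&\text{if }|\tau|=n\text{ and }\cpk([\tau]^\circ)>1,\\
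-(-1)^{\cdes[\tau]},&\text{if }|\tau|=n\text{ and }\cpk([\tau]^\circ)=1,\\
0,&\text{if }|\tau|>n.
\end{cases}
\]
Since $\cdes$ is cyclic shuffle-compatible, we need only check nonempty $\pi$ and $\sigma$ of total length $n$. The map $[\tau]\mapsto[\tau]^\circ$ carries $[\pi]\shu[\sigma]$ bijectively to another set of cyclic shuffles. Applying Lemma~\ref{l-onepeak} to that set gives
\[
\sum_{[\tau]\in[\pi]\shu[\sigma]}\cst[\tau]=\sum_{[\tau]\in[\pi]\shu[\sigma]}(-1)^{\cdes[\tau]}.
\]
The right side depends only on the lengths and cyclic descent numbers of $[\pi]$ and $[\sigma]$. As $\cst$ takes only the values $\pm1$ in length $n$, this sum and \eqref{e-count} determine its distribution. Hence $\cst$ is cyclic shuffle-compatible.

Finally, the cyclic permutations
\[
[\tau]=[n,1,n-1,n-2,\dots,2]\quad\text{and}\quad[\tau']=[n-1,1,n,n-2,\dots,2]
\]
have the same $\cDes$. But $[\tau]^\circ$ has one cyclic peak, whereas $[\tau']^\circ$ has the two cyclic peaks $n-1$ and $n-2$. So $\cst[\tau]\ne\cst[\tau']$.
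\end{proof}

\section{Arbitrary cyclic shuffle-compatible statistics}\label{s-arbitrary}

Although Theorem~\ref{t-LSZ2} does not extend to all statistics, two of its consequences do extend in weakened forms. Both come from a symmetry that every equivalence class possesses.

\subsection{Spreadable distributions}

Let $[\tau]$ be a random element of $\fC_N$ with distribution $P$. We call $P$ \textit{spreadable} if, for each $n\in[N]$, the standardized restriction of $[\tau]$ to a set $S\subseteq[N]$ of size $n$ has the same distribution $P_n$ for all such $S$.

\begin{lem}\label{l-spread}
Let $\cst$ be cyclic shuffle-compatible, let $x$ be the class of length $1$, and let $X\subseteq\fC_N$ consist of the standardized members of one $\cst$-equivalence class. Then the uniform distribution $P$ on $X$ is spreadable, and $|X|\,P_n[\pi]$ is the coefficient of that class in $[\pi]_{\cst}\,x^{N-n}$.
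\end{lem}

\begin{proof}
Let $[\pi]$ be a cyclic permutation of a set $S\subseteq[N]$ of size $n$. Inserting the remaining letters one at a time produces each element of $\fC_N$ that restricts to $[\pi]$ exactly once. The classes of these elements therefore add up to $[\pi]_{\cst}\,x^{N-n}$, which depends only on the standardization of $[\pi]$.
\end{proof}

\subsection{Asymptotic dependence on the cyclic descent set}

Ryll-Nardzewski \cite{RN} proved that an infinite spreadable sequence of random variables is exchangeable. Jacka and Warren \cite{JW} classified the random linear orders of the integers that are invariant under increasing relabelings, and Gnedin and Olshanski \cite{GO} studied the closely related boundary of the graph of descent compositions. We need a finite and cyclic statement of this kind, which we prove by a second moment argument.

\begin{thm}\label{t-asymp}
Let $P$ be a spreadable distribution on $\fC_N$, and let $[\pi],[\pi']\in\fC_n$ with $n\le N$ and $\cDes[\pi]=\cDes[\pi']$. Then
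\[
\bigl|P_n[\pi]-P_n[\pi']\bigr|\le\frac{2n(n-1)}{N-n+2}.
\]
\end{thm}

\begin{proof}
Choose representatives with $\cDes\pi=\cDes\pi'$. If $\pi\ne\pi'$, there are positions $p$ and $q$ with $\pi_q=\pi_p+1$ and $\pi'_q<\pi'_p$. These positions are not cyclically adjacent, since $\pi$ and $\pi'$ have the same cyclic descents. Exchanging $\pi_p$ and $\pi_q$ preserves $\cDes\pi$ and reduces by one the number of pairs of positions that $\pi$ and $\pi'$ order differently. So at most $\binom n2$ such exchanges lead from $\pi$ to $\pi'$.

Put $L=N-n+2$. It suffices to prove that $|P_n[\pi]-P_n[\pi']|\le4/L$ when $\pi'$ is obtained by exchanging two letters $i$ and $i+1$ that are not cyclically adjacent. We may assume that $L\ge4$. Delete these two letters from $[\pi]$ and standardize to get $[\rho]$. Let $g$ and $h$ be the gaps of $[\rho]$ that contained $i$ and $i+1$, respectively; then $g\ne h$.

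Let $[\tau]$ have distribution $P$, and let $B=\{i,i+1,\dots,i+L-1\}$. For $a\in[L]$, let $\xi_a$ be the indicator of the following event: the restriction of $[\tau]$ to $[N]\setminus B$ standardizes to $[\rho]$, and the $a$th letter of $B$ lies in the gap $g$. Define $\eta_a$ in the same way with $h$. Spreadability gives
\[
\E(\xi_a\eta_b)=
\begin{cases}
P_n[\pi],&\text{if }a<b,\\
0,&\text{if }a=b,\\
P_n[\pi'],&\text{if }a>b.
\end{cases}
\]
It also shows that $\E\xi_a$ does not depend on $a$, and that $\E(\xi_a\xi_b)$ has one value for all $a\ne b$. The same is true of the $\eta_a$.

Let $\vartheta=180^\circ/L$ and $\omega=\cos2\vartheta+\sqrt{-1}\,\sin2\vartheta$, and put $U=\sum_a\omega^a\xi_a$ and $V=\sum_a\omega^a\eta_a$. Since $\sum_{a\ne b}\omega^{a-b}=-L$, we have
\[
\E|U|^2=L\bigl(\E\xi_1-\E(\xi_1\xi_2)\bigr)\le L\,\E\xi_1,
\]
and likewise $\E|V|^2\le L\,\E\eta_1$. As $\xi_1+\eta_1\le1$, it follows that
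\[
|\E(\overline UV)|\le\tfrac12\bigl(\E|U|^2+\E|V|^2\bigr)\le L/2.
\]
On the other hand,
\[
\sum_{a<b}\omega^{b-a}=\sum_{d=1}^{L-1}(L-d)\omega^d=-L-\frac{L}{\omega-1}
\]
has imaginary part $\frac L2\cot\vartheta$, and the sum over $a>b$ is its complex conjugate. So $\E(\overline UV)$ has imaginary part $(P_n[\pi]-P_n[\pi'])\frac L2\cot\vartheta$. Therefore $|P_n[\pi]-P_n[\pi']|\le\tan\vartheta$. Finally, $\tan\vartheta\le4/L$ because the tangent is convex between $0^\circ$ and $45^\circ$.
\end{proof}

A cyclic permutation statistic $f$ with nonnegative real values is \textit{harmonic} if
\[
f[\pi]=\sum_{[\tau]\in[\pi]\shu a}f[\tau]
\]
for every nonempty $\pi$ and every letter $a$ not in $\pi$.

\begin{cor}\label{c-harmonic}
Every harmonic statistic is a cyclic descent statistic.
\end{cor}

\begin{proof}
Inserting letters one at a time shows that the sum of $f$ over $\fC_N$ is its value in length $1$. If this value is $0$, then $f$ vanishes in all positive lengths. Otherwise we rescale it to be $1$. Then $f$ is a spreadable distribution on $\fC_N$, and $P_n$ is the restriction of $f$ to $\fC_n$. Now let $N\to\infty$ in Theorem~\ref{t-asymp}.
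\end{proof}

A \textit{nonnegative character} of $\Ac_{\cst}$ is an algebra homomorphism to $\mathbb{R}$ that is nonnegative on every class.

\begin{cor}\label{c-characters}
Let $\cst$ be any cyclic shuffle-compatible statistic, and let $[\pi],[\pi']\in\fC_n$ have the same $\cDes$.
\begin{enumerate}
\item[\normalfont(a)] With $x$ and $X\subseteq\fC_N$ as in Lemma~\ref{l-spread} and $N\ge n$, the class of $X$ has a coefficient in $([\pi]_{\cst}-[\pi']_{\cst})\,x^{N-n}$ of absolute value at most $2n(n-1)|X|/(N-n+2)$.
\item[\normalfont(b)] Every nonnegative character $\chi$ of $\Ac_{\cst}$ agrees on $[\pi]_{\cst}$ and $[\pi']_{\cst}$. Consequently, $F^{\cyc}_{[\sigma]}\mapsto\chi([\sigma]_{\cst})$ defines a homomorphism $\cQSym^-\to\mathbb{R}$.
\item[\normalfont(c)] If any two distinct classes of the same length are separated by a nonnegative character, then $\cst$ is a cyclic descent statistic, and so $\Ac_{\cst}$ is a quotient of $\cQSym^-$.
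\end{enumerate}
\end{cor}

\begin{proof}
Part (a) combines Lemma~\ref{l-spread} and Theorem~\ref{t-asymp}. For (b), note that $x^N$ is the sum of the classes of all elements of $\fC_N$. So if $\chi(x)=0$, then $\chi$ vanishes in all positive degrees. Otherwise $[\sigma]\mapsto\chi([\sigma]_{\cst})/\chi(x)^{|\sigma|}$ is harmonic, and Corollary~\ref{c-harmonic} applies. The resulting map on $\cQSym^-\cong\Ac_{\cDes}$ is multiplicative because both products are given by cyclic shuffles. Part (c) follows from (b) and Theorem~\ref{t-LSZ2}.
\end{proof}

\subsection{A bound on the dimension}

By Theorem~\ref{t-LSZ2}, the cyclic shuffle algebra of a cyclic descent statistic grows at most exponentially. We now prove this with no descent hypothesis. Recall that the \textit{Motzkin numbers} $\Mot_n=1,1,2,4,9,21,\dots$, indexed from $n=0$, have the generating function $T$ determined by $T=1+tT+t^2T^2$. They count certain paths of length $n$ with three kinds of steps, so $\Mot_n\le3^n$.

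The \textit{code} of $\tau\in\fS_n$ is the sequence $(c_1,\dots,c_n)$ in which $c_k$ counts the letters less than $k$ that lie to the left of $k$. It determines $\tau$, and $(c_1,\dots,c_k)$ is the code of $\tau|_{[k]}$. The code of an arbitrary permutation is that of its standardization. We call $\tau$ \textit{minimal} if, for every $k$, each subsequence of length $k$ has a code that is lexicographically at least $(c_1,\dots,c_k)$.

\begin{lem}\label{l-hit}
Let $Y\subseteq\fS_n$ be nonempty. Suppose that the set of standardizations of the words $\tau|_S$, for $\tau\in Y$, depends only on $|S|$. Then $Y$ contains a minimal permutation.
\end{lem}

\begin{proof}
Take $\tau\in Y$ with the lexicographically least code. If $|S|=k$, then $\tau|_S$ standardizes to $\tau'|_{[k]}$ for some $\tau'\in Y$. The code of $\tau'|_{[k]}$ is an initial segment of the code of $\tau'$, so it is at least that of $\tau|_{[k]}$.
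\end{proof}

\begin{lem}\label{l-structure}
Let $\tau\in\fS_n$ be minimal with $n\ge1$, and let $a$ be the greatest length of a decreasing subsequence of $\tau$. Then
\[
\tau=a\ \rho^{(1)}\ (a-1)\ \rho^{(2)}\ \cdots\ 1\ \rho^{(a)},
\]
where the possibly empty words $\rho^{(i)}$ have the following properties.
\begin{enumerate}
\item[\normalfont(a)] If $i<j$, then every letter of $\rho^{(i)}$ is less than every letter of $\rho^{(j)}$.
\item[\normalfont(b)] Each $\rho^{(i)}$ is minimal and has no decreasing subsequence of length greater than $i$.
\end{enumerate}
\end{lem}

\begin{proof}
For $l>k$, apply minimality to the subsequence on $[k-1]\cup\{l\}$. This gives
\begin{equation}\label{e-left}
\text{at least $c_k$ letters less than $k$ lie to the left of $l$.}
\end{equation}
In particular, $c_l\ge c_k$. A decreasing subsequence has code $(0,\dots,0)$, so $c_1=\dots=c_a=0$, and the letters $a,\dots,1$ appear in this order. By the choice of $a$ we have $c_{a+1}>0$ if $a<n$. Hence $c_l>0$ for all $l>a$, and no such $l$ is the first letter of $\tau$. This proves that $\tau$ has the stated form.

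Suppose that $k$ lies in $\rho^{(j)}$ and a larger letter $l$ lies in $\rho^{(i)}$ with $i<j$. Every letter to the left of $l$ is to the left of $k$. The letter $a-j+1<k$ is to the left of $k$ but not of $l$. This contradicts \eqref{e-left} and proves (a).

By (a), the letters of $\rho^{(i)}$ form an interval $\{b+1,\dots,b+r\}$. They all have the same number $u$ of letters from $[b]$ to their left. For any subset $S$ of this interval, the code of $\tau|_{[b]\cup S}$ is $(c_1,\dots,c_b)$ followed by the code of $\tau|_S$ with $u$ added to each entry. So the minimality of $\tau$ implies that of $\rho^{(i)}$. Lastly, any decreasing subsequence of $\rho^{(i)}$ can be extended by the $a-i$ letters $a-i,\dots,1$, so its length is at most $i$.
\end{proof}

\begin{lem}\label{l-motzkin}
There are at most $\Mot_n$ minimal permutations in $\fS_n$.
\end{lem}

\begin{proof}
Define power series $T_k$ for $k\ge0$ by
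\[
T_k=\sum_{a=0}^k t^a\,T_1T_2\cdots T_a.
\]
These equations determine the coefficients recursively. By Lemma~\ref{l-structure} and induction on $n$, the coefficient of $t^n$ in $T_k$ is at least the number of minimal elements of $\fS_n$ with no decreasing subsequence longer than $k$.

Put $T_{-1}=0$, so that $T_k-T_{k-1}=t^kT_1\cdots T_k$ for all $k\ge0$. For $k\ge2$ this gives
\[
\frac1{T_{k-1}}-\frac1{T_k}=t^kT_1\cdots T_{k-2}=t^2(T_{k-2}-T_{k-3}).
\]
Since $1/T_1=1-t$, summing yields $1/T_k=1-t-t^2T_{k-2}$. The series $T_k$ converge coefficientwise, and their limit $T$ satisfies $T=1+tT+t^2T^2$.
\end{proof}

\begin{thm}\label{t-dim}
Let $n\ge1$.
\begin{enumerate}
\item[\normalfont(a)] For every cyclic shuffle-compatible statistic $\cst$, the $n$th homogeneous component of $\Ac_{\cst}$ has dimension at most $\Mot_{n-1}$.
\item[\normalfont(b)] For every shuffle-compatible linear statistic $\st$, the $n$th homogeneous component of $\mathcal{A}_{\st}$ has dimension at most $\Mot_n$.
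\end{enumerate}
\end{thm}

\begin{proof}
The map $M^+\colon\fC_n\to\fS_{n-1}$ is a bijection, and the restriction of $[\tau]$ to $S\cup\{n\}$ corresponds to the restriction of $M^+[\tau]$ to $S$. By Lemma~\ref{l-spread}, the image under $M^+$ of each $\cst$-equivalence class satisfies the hypothesis of Lemma~\ref{l-hit}. These images are disjoint and each contains a minimal permutation, so (a) follows from Lemma~\ref{l-motzkin}.

For (b), the proof of Lemma~\ref{l-spread} applies verbatim to linear permutations. So each $\st$-equivalence class in $\fS_n$ satisfies the hypothesis of Lemma~\ref{l-hit}, and we conclude in the same way.
\end{proof}

The bound in (a) is attained by $\cDes$ for $n\le4$.

\section{Cyclic major index}\label{s-cmaj}

For disjoint permutations of lengths $m$ and $n$, Stanley \cite{Sta72} proved that
\[
\sum_{\tau\in\pi\shu\sigma}q^{\maj\tau}=q^{\maj\pi+\maj\sigma}\gauss{m+n}{m}_q.
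\]
The problem of finding a cyclic statistic that gives a similar $q$-analogue of \eqref{e-count} is raised in \cite{AGRR,Detal} and in \cite[Section 5.3]{LSZ}. Ji and Zhang \cite{JZ} defined a cyclic major index and found its generating function, but it is noted in \cite{LSZ} that their statistic is not cyclic shuffle-compatible. Several other candidates are ruled out there by examples. We show that no statistic can satisfy a nontrivial formula of Stanley's shape, whatever replaces the $q$-binomial coefficient.

\begin{thm}\label{t-nomaj}
Let $s$ be an integer-valued cyclic permutation statistic. Suppose that there are Laurent polynomials $g_{m,n}(q)$ such that
\[
\sum_{[\tau]\in[\pi]\shu[\sigma]}q^{s[\tau]}=q^{s[\pi]+s[\sigma]}\,g_{m,n}(q)
\]
for all disjoint $\pi$ and $\sigma$ of lengths $m,n\ge1$. Then $s[\pi]$ depends only on $|\pi|$.
\end{thm}

\begin{proof}
We only use the case of a one-letter $\sigma$, which we write as
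\[
\sum_{[\tau]\in[\pi]\shu a}q^{s[\tau]}=q^{s[\pi]}g_m(q),\qquad m=|\pi|.
\]
Each $g_m$ is nonzero with nonnegative coefficients. The statistic $2^{s[\pi]}/(g_1(2)\cdots g_{m-1}(2))$ is harmonic, so $s$ is a cyclic descent statistic by Corollary~\ref{c-harmonic}.

Let $\Sigma$ be the set of nonempty cyclic permutations that minimize $s$ among those of the same length. Let $r_mq^{d_m}$ be the lowest term of $g_m$. The minimum of $s$ in length $m+1$ exceeds the minimum in length $m$ by $d_m$. So an element $[\tau]$ of $[\pi]\shu a$ lies in $\Sigma$ if and only if $[\pi]\in\Sigma$ and $s[\tau]=s[\pi]+d_m$. It follows that $\Sigma$ is closed under deleting letters, and that $[\pi]\shu a$ contains exactly $r_m$ elements of $\Sigma$ whenever $[\pi]\in\Sigma$.

Call a cyclic permutation \textit{alternating} if it has length $2k$ and $k$ cyclic peaks. All alternating cyclic permutations of a given length have the same $\cDes$. Inserting a new largest letter into one of them gives one value of $\cDes$ for the $k$ ascending gaps and one value for the $k$ descending gaps. Since $s$ is a cyclic descent statistic, we get $r_{2k}\ge k$.

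We claim that $\cpk$ is unbounded on $\Sigma$. Suppose instead that its maximum is $j$. Inserting a new largest letter preserves $\cpk$ in the gaps next to a cyclic peak and increases it in all other gaps. By repeated insertion we obtain $[\pi]\in\Sigma$ with $j$ cyclic peaks and length $2k$, where $k>2j$. At most $2j$ insertions of a new largest letter into $[\pi]$ stay in $\Sigma$. So $r_{2k}\le2j<k$, a contradiction.

Deleting all letters other than the local maxima and minima, we see that $\Sigma$ contains alternating cyclic permutations of arbitrarily large length $2k$. For each such $k$ it contains all of them, because $s$ is a cyclic descent statistic. Up to standardization, every cyclic permutation of length $k$ arises from one of these by deletion: insert a new small letter into each of its gaps. So $\Sigma$ contains everything of length at most $k$. As $k$ is unbounded, $s$ is constant in each length.
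\end{proof}

For the standard $q$-analogue of \eqref{e-count}, in which each factorial is replaced by a $q$-factorial, even an arbitrary power of $q$ in front does not help. That $q$-analogue equals $1+q+q^2+q^3$ for lengths $4$ and $1$, so it is excluded by the following result.

\begin{thm}\label{t-mod4}
There is no function $s\colon\fC_5\to\mathbb{Z}$ that takes four consecutive values on each set $[\pi]\shu a\subseteq\fC_5$.
\end{thm}

\begin{proof}
Suppose that $s$ exists, and color each element of $\fC_5$ by its value modulo $4$. Each set $[\pi]\shu a$ then contains all four colors. Read letters modulo $5$. Let $e=[12345]$, let $e_{a,a+1}$ be obtained from $e$ by exchanging $a$ and $a+1$, and let $f_a=[a+1,a+2,a,a+3,a+4]$. Deleting $a$ from $e$ and reinserting it gives the set $\{e,\,e_{a-1,a},\,e_{a,a+1},\,f_a\}$.

Thus the elements $e_{a,a+1}$ define a proper coloring of the edges of a pentagon with the three colors not used by $e$. Each $f_a$ has the one of these three colors that is missing at the vertex $a$. Some color appears on exactly one edge, say $\{b+2,b+3\}$, so $f_{b-1}$ and $f_{b+1}$ both have that color. But they are distinct elements of $[b+1,b+4,b+2,b+3]\shu b$, a contradiction.
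\end{proof}

\section{Open problems and questions}\label{s-open}

We have not determined the optimal bound in Theorem~\ref{t-dim}. The statistic $\cDes$ has at least $(2^n-2)/n$ classes of length $n$, so the largest possible exponential growth rate lies between $2$ and $3$. We know of no statistic with more classes than $\cDes$.

\begin{question}
Does every cyclic shuffle-compatible statistic have at most as many classes as $\cDes$ in each length? Is every cyclic shuffle algebra abstractly isomorphic to a quotient of $\cQSym^-$?
\end{question}

The counterexamples in Section~\ref{s-nondescent} all have nonzero nilpotent elements in their cyclic shuffle algebras, and Corollary~\ref{c-characters} excludes counterexamples with enough nonnegative characters. This leaves a case in between.

\begin{question}
If $\Ac_{\cst}$ has no nonzero nilpotent elements, must $\cst$ be a cyclic descent statistic?
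\end{question}

The converse in Theorem~\ref{t-main} is proved only for cyclic descent statistics, and it uses a quotient of $\QSym$ that is not known to come from a linear statistic.

\begin{question}
Does every cyclic shuffle-compatible cyclic descent statistic satisfy the hypotheses of the lifting lemma for some linear statistic?
\end{question}

Finally, Theorem~\ref{t-nomaj} does not cover refined product formulas in which the factor $g_{m,n}(q)$ may also depend on cyclic descent numbers. Whether a nontrivial formula of that kind exists remains open.

\end{document}
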